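\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sym}{sym}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\hv}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\iden}{\mathit{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}

\begin{document}
\title{The Toda equation and the Faraday curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
I give necessary and sufficient curvature conditions for a Riemannian
Einstein-Weyl $3$-manifold to come from the $\mathrm{SU}(\infty)$ Toda
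equation, and compute the dimension of its space of Toda structures. The
conditions are two explicit scalar equations. The second follows from the first
under a genericity assumption which almost all Toda solutions satisfy, and it
can always be replaced by a test at one point. Ward's spaces are characterised
by the existence of a totally geodesic foliation. I also extend Calderbank's
classification of the spaces with several Toda structures to Lorentzian
signature, where two further families appear.
\end{abstract}
\maketitle

\section{Introduction}

In~\cite{Cal}, Calderbank studied the ways in which a given three dimensional
Einstein-Weyl space can be obtained from the $\mathrm{SU}(\infty)$ Toda
equation $u_{xx}+u_{yy}+(e^u)_{zz}=0$. Such a space is a conformal $3$-manifold
$M$ with a torsion-free conformal connection $D$ whose symmetrised Ricci tensor
is pure trace. For a metric $g$ in the conformal class one has
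$Dg=-2\omega\otimes g$, and the \emph{Faraday curvature} $F=d\omega$ vanishes
exactly when $D$ comes locally from an Einstein metric. Ward~\cite{Ward}
attached to each Toda solution the Einstein-Weyl structure
\begin{equation}\label{toda}
g=e^u(dx^2+dy^2)+dz^2,\qquad \omega=-u_z\,dz,
\end{equation}
and Tod~\cite{Tod2} identified these structures as the ones possessing a
shear-free twist-free geodesic congruence.

Calderbank found that the presentations~\eqref{toda} of a fixed space, its
\emph{Toda structures}, are the nonzero elements of a vector space. Its
dimension $d(M)$ is at most four, with equality iff $F=0$. His main theorem is
that $d(M)\geq2$ iff there is a divergence-free twist-free conformal vector
field preserving $D$, and that the spaces concerned are those which Ward built
from axially symmetric harmonic functions. He also obtained necessary
conditions for $d(M)\geq1$. Toda structures continue to be constructed from
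special four dimensional metrics~\cite{DW,GM}, but I know of no earlier
curvature criterion for their existence on a general Einstein-Weyl space.

In this paper I determine $d(M)$. Let $f$ be the vector field dual to $F$, and
where $f\neq0$ let
\[
B(X,Z)=\ip{D_Xf,Z},\qquad X,Z\in H:=f^\perp,
\]
be the second fundamental form of the plane field $H$. It need not be
symmetric. Suppose $M$ is Riemannian and $F\not\equiv0$. Then $d(M)=2$ iff
$B=0$. Otherwise $d(M)\leq1$, with equality iff
\begin{equation}\label{crit}
\det B=0\quad\text{and}\quad
J:=|f|^2\ip{D^2_{f,f}f,\chi}-2\ip{D_ff,f}\ip{D_ff,\chi}=0,
\end{equation}
where $\chi$ is a unit vector with $B(\cdot,\chi)=0$. In this case $\chi$ is
the Toda congruence. This is Theorem~\ref{main}, and it needs no genericity
hypothesis.

Moreover, the second equation in~\eqref{crit} is nearly redundant. It follows
from the first as soon as a certain open condition holds at one point of $M$,
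and in every case it can be replaced by a test at a single point. Thus an
algebraic degeneracy of the curvature produces a shear-free geodesic
congruence, as in the Goldberg-Sachs theorem~\cite{GS}. (The three dimensional
theorem of Nurowski and Taghavi-Chabert~\cite{NT} is a different analogue,
concerning null foliations of metrics.) I have not been able to decide whether
$\det B=0$ is sufficient with no further condition at all.

Section~\ref{curv} contains the basic identities. Section~\ref{two} treats the
case $B=0$ and weakens the symmetry hypothesis of~\cite{Cal}, while
section~\ref{one} proves the existence criterion. In section~\ref{lor} the
spaces with $d(M)=2$ are classified in both signatures, and the last section
gives examples.

I use the density bundles $L^w$ as in~\cite{Cal}, so that a vector field of
weight $w$ is a section of $L^{w-1}TM$, and I identify vectors with $1$-forms.
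In the gauge given by a metric $g$,
\begin{equation}\label{weighted}
D_ZV=D^g_ZV+w\,\omega(Z)V+\omega(V)Z-\ip{Z,V}\omega.
\end{equation}
Manifolds are smooth, connected, simply connected and oriented. Both signatures
are allowed unless I say otherwise. The Lorentzian one is taken to be
$(+,-,-)$, so that the cross product obeys the usual identities, and the signs
in sums over an orthonormal frame $e_i$ are suppressed. The operators $\divg$,
$\curl=\sum e_i\times D_{e_i}$ and $\Delta=\sum D^2_{e_i,e_i}$ are those of
$D$. Finally, $F(X,Z)=\ip{f,X\times Z}$ and $k=\frac16\mathit{scal}^D$. Both
$f$ and $k$ have weight $-2$.

\section{The curvature of the Toda connection}\label{curv}

Put $N=X\times Z$. In vector notation, the curvature of an Einstein-Weyl
connection on vector fields of weight $w$ (see~\cite[(2.4)]{Cal}) is
\begin{equation}\label{R}
R_{X,Z}V=\bigl(\tfrac12f\times N-kN\bigr)\times V+w\ip{f,N}V,
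\end{equation}
while a density $h$ of weight $w$ satisfies $\curl Dh=whf$. The differential
Bianchi identity gives the known equations~\cite{Far,PT}
\begin{equation}\label{bianchi}
\divg f=0,\qquad\curl f=-2Dk.
\end{equation}
Commuting derivatives by means of~\eqref{R}, one has
$\curl\curl f=2kf-\Delta f$ and $\divg\curl f=-\ip{f,f}$. Therefore
\begin{equation}\label{lap}
\curl\curl f=4kf,\qquad\Delta f=-2kf,\qquad\Delta k=\tfrac12\ip{f,f}.
\end{equation}

Following~\cite[Proposition 2.2]{Cal}, I regard a Toda structure as a nonzero
vector field $\hv$ of weight $\frac12$ with $D\hv=\sigma\,\iden$ for some
$\sigma$. Equivalently, $s=(\hv,\sigma)$ is a parallel section of
$\cV=L^{-1/2}TM\oplus L^{-1/2}$ for the connection
\[
\nabla_X(\hv,\sigma)=\bigl(D_X\hv-\sigma X,\;D_X\sigma+\ip{P\hv,X}\bigr),
\qquad P\hv=\tfrac12f\times\hv+k\hv.
\]
In the Riemannian case $\chi=\hv/|\hv|$ is then Tod's congruence, that is,
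\begin{equation}\label{chi}
D_Z\chi=\tau\bigl(Z-\ip{\chi,Z}\chi\bigr)\quad\text{for some }\tau.
\end{equation}

As usual in problems of finite type (compare~\cite{DT}), the obstructions come
from the curvature $\Omega$ of $\nabla$. Its two components are the two
constraints found in~\cite[\S2]{Cal}. My starting point is that the second is
the derivative of the first. Define $\Phi\colon\cV\to L^{-3/2}$ by
$\Phi(\hv,\sigma)=\ip{f,\hv}$. Coupling $\nabla$ to $D$, we have
\begin{align}
(\nabla_X\Phi)(s)&=\ip{D_Xf,\hv}+\sigma\ip{f,X},\label{d1}\\
(\nabla^2_{Z,X}\Phi)(s)&=\ip{D^2_{Z,X}f,\hv}+\sigma\ip{D_Xf,Z}
+\sigma\ip{D_Zf,X}-\ip{P\hv,Z}\ip{f,X}.\label{d2}
\end{align}

\begin{prop}\label{omega}
The curvature of $\nabla$ is
$\Omega_{X,Z}s=\frac12\bigl(\Phi(s)N,(\nabla_N\Phi)(s)\bigr)$. Furthermore
\begin{equation}\label{Phi}
\nabla^2_{X,Z}\Phi-\nabla^2_{Z,X}\Phi=-2F(X,Z)\Phi,\qquad
\textstyle\sum\nabla^2_{e_i,e_i}\Phi=-3k\Phi.
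\end{equation}
\end{prop}
\begin{proof}
The first component of $\Omega_{X,Z}s$ is $R_{X,Z}\hv+N\times P\hv$. On
expanding the triple products this reduces to $\frac12\ip{f,\hv}N$. The second
component is
\[
-\tfrac12\sigma\ip{f,N}+\sigma\bigl(\ip{PX,Z}-\ip{PZ,X}\bigr)
+\textstyle\sum\ip{N,e_i\times(D_{e_i}P)\hv}.
\]
The terms in $\sigma$ add up to $\frac12\sigma\ip{f,N}$, and
by~\eqref{bianchi} the sum equals
$\frac12\ip{N,D_\hv f-\curl f\times\hv}=\frac12\ip{D_Nf,\hv}$. This proves the
formula for $\Omega$. The curvature applied to $\Phi$ is therefore
$-\frac32F\,\Phi-\Phi\circ\Omega=-2F\,\Phi$. For the last identity, take the
trace of~\eqref{d2} and use $\divg f=0$ and $\Delta f=-2kf$.
\end{proof}

Let $E=\ker\Phi\cap\ker\nabla\Phi$, which is the kernel of $\Omega$. Where
$f\neq0$, a vector $\hv\in H$ extends to an element of $E$ iff
$X\mapsto\ip{D_Xf,\hv}$ vanishes on $H$, and then $\sigma$ is unique.

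\begin{cor}\label{bound}
At any point where $f\neq0$, projection to $\hv$ identifies $E$ with
$\{\hv\in H:B(\cdot,\hv)=0\}$, and $d(M)\leq2-\rank B$.
\end{cor}

The problem is to decide when equality holds. On an open set where $f\neq0$ and
$B$ has constant rank, define, for sections $s$ of $E$,
\begin{equation}\label{T}
T_s(X,Z)=(\nabla_X\Phi)(\nabla_Zs)=-(\nabla^2_{Z,X}\Phi)(s).
\end{equation}

\begin{prop}\label{Tprop}
The tensor $T_s$ is symmetric and tracefree, and $T_s(\xi,\cdot)=0$ whenever
$\xi\in H$ and $B(\xi,\cdot)=0$. Also $\Phi(\nabla s)=0$, and $\nabla_Zs\in E$
iff $T_s(\cdot,Z)=0$. Consequently $E$ is locally spanned by Toda structures
iff $T_s=0$ for all $s$.
\end{prop}
\begin{proof}
Since $\Phi(s)=0$, the symmetry and the vanishing of the trace follow
from~\eqref{Phi}. Differentiating $\Phi(s)=0$ gives $\Phi(\nabla s)=0$, and
hence the criterion for $\nabla_Zs\in E$. If $B(\xi,\cdot)=0$, then $D_\xi f$
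is a multiple of $f$, so $\nabla_\xi\Phi$ is a multiple of $\Phi$
by~\eqref{d1}, and $T_s(\xi,\cdot)=0$. Finally, if $\nabla$ preserves $E$, then
it is flat on $E$, because $E=\ker\Omega$.
\end{proof}

In Riemannian signature it will be enough to construct Toda structures on some
open set. The reason is the familiar analyticity of Einstein-Weyl structures,
which I recall with its proof by the method of DeTurck and Kazdan~\cite{DK}.

\begin{prop}\label{analytic}
A Riemannian Einstein-Weyl structure is real analytic in suitable local gauges
and coordinates. Every Toda structure on a connected open subset extends
to $M$.
\end{prop}
\begin{proof}
Solving a linear elliptic equation for the conformal factor, choose a local
gauge with $\divg^g\omega=0$, and take harmonic coordinates. The equations
$\sym\mathit{Ric}^D=2kg$, $\curl f=-2Dk$ and $\Delta k=\frac12|f|^2$ then become
an analytic second order system for $(g,\omega,k)$. Its symbol is triangular,
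with Laplacians on the diagonal, so its smooth solutions are
analytic~\cite{Mor}. On a coordinate ball, radial parallel transport extends a
germ of a parallel section to an analytic section, which must be parallel
throughout. Since $M$ is simply connected, these extensions fit together.
\end{proof}

\section{Toda structures and totally geodesic surfaces}\label{two}

When $B=0$, the trace condition in Proposition~\ref{Tprop} leaves no room for
an obstruction. This gives the following sharpening of~\cite[Theorem 3.2]{Cal}.
The vector field in (4) is not assumed to preserve $D$, and (2), (3) and (5) do
not mention a symmetry at all.

\begin{thm}\label{ward}
Suppose $\ip{f,f}$ is nowhere zero. Then, locally, the following are
equivalent:
\begin{enumerate}
\item the space of Toda structures is two dimensional;
\item $B=0$;
\item $f$ is shear-free and twist-free, i.e., $B$ is a multiple of the metric
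on $H$;
\item there is a non-null divergence-free twist-free conformal vector field;
\item there is a foliation by nondegenerate totally geodesic surfaces.
\end{enumerate}
\end{thm}
\begin{proof}
Corollary~\ref{bound} shows that (1) implies (2). If $B=0$, then $E$ has rank
two and each $T_s$ annihilates $H$, so it is a multiple of $f\otimes f$. Being
tracefree, it vanishes, and (1) follows.

Clearly (2) implies (3). Assume (3), and let $\nu$ be the weightless unit
vector along $f$. Then $H$ is integrable and $D_X\nu=\lambda X$ for $X\in H$,
where $\lambda$ has weight $-1$. For independent $X,Z\in H$ we get
$R_{X,Z}\nu=(D_X\lambda)Z-(D_Z\lambda)X$. The left side vanishes by~\eqref{R},
since $N$, $f$ and $\nu$ are proportional. So $\lambda$ is parallel along the
leaves, whence $F(X,Z)\lambda=0$. But $F(X,Z)=\ip{f,N}\neq0$, so (2) holds.

Given (1), put $K=\hv_1\times\hv_2$ as in~\cite[Proposition 3.1]{Cal}. This is
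a nowhere zero multiple of $f$, so it is twist-free by (2). Its derivative
\begin{equation}\label{DK}
D_XK=(\sigma_2\hv_1-\sigma_1\hv_2)\times X
\end{equation}
is skew, which gives (4). If $K$ is as in (4), then $\ip{D_XK,Z}$ is both skew
and symmetric on $K^\perp$, which gives (5). Finally let $\nu$ be the unit
normal to a foliation as in (5). It is parallel along the leaves,
so~\eqref{R} gives $(f\times\nu)\times\nu=0$. Hence $f$ is normal to the leaves
and $B=0$.
\end{proof}

\section{The existence of a Toda structure}\label{one}

Now consider an open set on which $f\neq0$ and $B$ has rank one. There are two
distinguished line fields in $H$, spanned by $\chi$ and $\xi$ with
\[
B(\cdot,\chi)=0,\qquad B(\xi,\cdot)=0.
\]
They coincide exactly where $B$ is symmetric. The first is the only candidate
for a Toda congruence, but it is the second which controls the obstruction. Fix
a gauge, let $s=(\chi,\tau)$ span $E$, and write $T=T_s$.

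\begin{prop}\label{transport}
The Lie derivative $\cL_\xi T$ is a smooth multiple of $T$.
\end{prop}
\begin{proof}
By Proposition~\ref{Tprop} and its proof, $\nabla_\xi\Phi=\alpha\Phi$ and
$\nabla_\xi s=\alpha's$ for some functions $\alpha,\alpha'$. Let $X$ and $Z$
commute with $\xi$. By~\eqref{Phi},
$\nabla_\xi\nabla_X\Phi\equiv\alpha\nabla_X\Phi$ modulo $\Phi$. Since
$\Omega s=0$, also $\nabla_\xi\nabla_Zs\equiv\alpha'\nabla_Zs$ modulo $s$. As
$\Phi(\nabla_Zs)=0=(\nabla_X\Phi)(s)$, it follows that
$D_\xi\bigl(T(X,Z)\bigr)=(\alpha+\alpha')T(X,Z)$.
\end{proof}

So, up to scale, $T$ is pulled back from the surface of trajectories of $\xi$.
Yet it must remain tracefree as the transverse conformal structure varies along
each trajectory. Let $c$ be the image of the inverse metric in the rank three
bundle $S^2(TM/\xi)$.

\begin{defn}
The line field $\xi$ is \emph{generic} at a point if $c$, $\cL_\xi c$ and
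$\cL_\xi^2c$ are linearly independent there.
\end{defn}

This open condition does not depend on the scale of $\xi$ or of the metric.
Proposition~\ref{dense} shows that almost all Toda solutions satisfy it.

\begin{thm}\label{generic}
In either signature, suppose that $B$ has rank one near a point at which $\xi$
is generic. Then there is a Toda structure near that point, unique up to scale.
\end{thm}
\begin{proof}
The tensor $T$ is a section of the dual of $S^2(TM/\xi)$ and it annihilates
$c$. By Proposition~\ref{transport} it also annihilates $\cL_\xi c$ and
$\cL_\xi^2c$. Hence $T=0$, and Proposition~\ref{Tprop} applies.
\end{proof}

In Riemannian signature there is a criterion which covers all cases. By
analyticity, if $F$ and $B$ do not vanish identically, they are both nonzero on
a dense open set. Statements about $\chi$ and $\xi$ refer to this set.

\begin{thm}\label{main}
Let $M$ be a Riemannian Einstein-Weyl space with $F\not\equiv0$. If $B\equiv0$
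then $d(M)=2$, and if $\det B\not\equiv0$ then $d(M)=0$. In the remaining case
$d(M)\leq1$, and the following are equivalent:
\begin{enumerate}
\item $d(M)=1$;
\item the invariant $J$ of~\eqref{crit} vanishes;
\item $\chi$ is geodesic;
\item either $\xi$ is everywhere shear-free, or $\chi$ satisfies~\eqref{chi} at
some point at which the shear of $\xi$ is nonzero.
\end{enumerate}
These conditions hold automatically if $\xi$ is generic at some point.
\end{thm}

The assertions before the list follow from Corollary~\ref{bound},
Theorem~\ref{ward} and Proposition~\ref{analytic}. The last assertion follows
in the same way from Theorem~\ref{generic}.

For the equivalences, take $\chi$ and $\xi$ to be weightless unit vectors, and
let $m,n\in H$ be unit vectors orthogonal to $\chi,\xi$ respectively. Then
$\beta=B(n,m)\neq0$. The first component of $\nabla_Zs$ lies in $H$. Writing
$a(Z)$ for its inner product with $m$, we have
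\begin{equation}\label{a}
D_Z\chi=\tau\bigl(Z-\ip{\chi,Z}\chi\bigr)+a(Z)m,\qquad T(n,\cdot)=\beta a.
\end{equation}
Now $T$ is a tracefree form on the Euclidean plane $\xi^\perp$, which is
spanned by $f$ and $n$. Thus at any given point, $T=0$ iff $a=0$
iff~\eqref{chi} holds. Next, \eqref{d1} gives $\tau=-\ip{D_ff,\chi}/|f|^2$,
and then~\eqref{d2} gives
\begin{equation}\label{J}
J=-|f|^2\,T(f,f)=|f|^4\,T(n,n).
\end{equation}
It follows that (1) implies (2), (3) and (4). Finally, the fact that $T$
annihilates $\cL_\xi c$ may be written
\begin{equation}\label{TS}
\textstyle\sum T(e_i,D_{e_i}\xi)=\ip{T,S}=0,
\end{equation}
where the shear $S$ is the symmetric tracefree part of $D\xi$ on $\xi^\perp$.

By Propositions~\ref{Tprop} and~\ref{analytic}, it remains to show that each of
(2), (3) and (4) forces $T$ to vanish on some nonempty open set. The next three
propositions do this.

\begin{prop}\label{geod}
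Suppose that, throughout an open set, $\chi=\pm\xi$, or $J=0$, or $\chi$ is
geodesic. Then $T=0$ there.
\end{prop}
\begin{proof}
If $\chi=\xi$, take $m=n$. Substituting~\eqref{a} into~\eqref{TS} gives
$0=T(a,n)=\beta|a|^2$, so $T=0$.

In the other two cases, suppose that $T$ is not identically zero. By the first
case there is an open set on which $T\neq0$ and $\chi\neq\pm\xi$, so that
$\ip{\chi,n}\neq0$. Here $T(n,n)=0$: use~\eqref{J} if $J=0$, and use
$\beta a(\chi)=\ip{\chi,n}T(n,n)$ if $\chi$ is geodesic. Thus $H$ is one of the
two planes on which $T$ vanishes. By Proposition~\ref{transport} it is
preserved by the flow of $\xi$. Since it contains $\xi$, it is integrable. But
then $B$ is symmetric and $\chi=\pm\xi$, a contradiction.
\end{proof}

\begin{prop}
If $T=0$ at a point where $S\neq0$, then $T=0$ nearby.
\end{prop}
\begin{proof}
By~\eqref{TS}, $T=\lambda T_0$ near the point, where $T_0$ is a smooth nowhere
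zero tracefree symmetric form on $\xi^\perp$, orthogonal to $S$.
From~\eqref{T},
\[
\textstyle\sum(D_{e_i}T)(e_i,X)=-\sum(\nabla^3_{e_i,X,e_i}\Phi)(s)
-\sum(\nabla^2_{X,e_i}\Phi)(\nabla_{e_i}s).
\]
In the first sum the two outer derivatives may be exchanged, because
$(\nabla\Phi)(s)=0$ and $\Omega s=0$. It therefore equals
$(\nabla_X(-3k\Phi))(s)=0$.

For the second sum, note that $\nabla\Phi$ is injective on $\ker\Phi/E$ and
sends $\nabla_Zs$ to $\lambda T_0(\cdot,Z)$. Hence
$\nabla s=\theta\otimes s+\lambda r$ with $\theta$ and $r$ smooth, and the
second sum is $\lambda$ times a smooth $1$-form. The same is then true of
$T_0(d\lambda,\cdot)$.

Now $T_0$ is nondegenerate on $\xi^\perp$, while $d\lambda(\xi)$ is a smooth
multiple of $\lambda$ by Proposition~\ref{transport}. Thus
$d\lambda=\lambda\gamma$ for a smooth $1$-form $\gamma$. A solution of this
equation which has a zero vanishes on every curve through that zero.
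\end{proof}

The shear-free case requires a longer calculation.

\begin{prop}
If $\xi$ is shear-free on an open set, then $\chi=\pm\xi$ there, and hence
$T=0$.
\end{prop}
\begin{proof}
Choose an oriented weightless orthonormal frame with $f=\phi e_1$ and
$\xi=e_3$, so that $D_{e_3}e_1=0$. Subscripts denote components, and a
subscript after a comma denotes the $D$-derivative of a density along the
frame. Since $S=0$, the connection forms may be written
\begin{gather*}
A=\ip{De_3,e_1}=(t,-\kappa,0),\qquad A'=\ip{De_3,e_2}=(\kappa,t,\eps),\\
A''=\ip{De_1,e_2}=(p,q,0).
\end{gather*}
Then $B(e_2,e_3)=\phi\kappa$, so I must show that $\kappa=0$. Suppose instead
that $\kappa\neq0$ on an open set. For any weighted vector field $V$,
\begin{align*}
(\curl V)_1&=V_{3,2}-V_{2,3}+\kappa V_1-tV_2-\eps V_3,\\
(\curl V)_2&=V_{1,3}-V_{3,1}+tV_1+\kappa V_2,\\
(\curl V)_3&=V_{2,1}-V_{1,2}+pV_1+qV_2+2\kappa V_3.
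\end{align*}
Formula~\eqref{R} amounts to the structure equations
\begin{gather*}
\curl A=A''\times A'-ke_2-\tfrac12\phi e_3,\qquad\curl A'=A\times A''+ke_1,\\
\curl A''=A'\times A-ke_3+\tfrac12\phi e_2,
\end{gather*}
from which we obtain, in turn,
\begin{equation}\label{str}
\begin{gathered}
\kappa_{,3}=q\eps-2t\kappa,\qquad t_{,3}=\kappa^2-t^2-p\eps-k,\\
\eps_{,2}=\eps(\eps-p),\qquad\eps_{,1}=q\eps,\qquad
t_{,1}-\kappa_{,2}=-2\kappa\eps,\\
q_{,3}=\kappa(p-\eps)-tq,\qquad p_{,3}=t(\eps-p)-\kappa q+\tfrac12\phi.
\end{gathered}
\end{equation}

Put $l=D\phi/\phi$ and $j=(\curl f)/\phi=(\kappa,\,l_3+t,\,p-l_2)$. The
equation $\divg f=0$ says that $l_1=-q$. We also have $\curl l=-2f$ and,
by~\eqref{lap},
\begin{equation}\label{j}
\curl j+l\times j=4ke_1.
\end{equation}
Using~\eqref{str}, the equation $(\curl l)_2=0$ becomes
$l_{3,1}=\kappa(\eps-j_3)$. The third component of~\eqref{j} then reduces to
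$\kappa(2j_3-\eps)=0$. This and the second component give
\begin{equation}\label{l}
l_2=p-\tfrac12\eps,\qquad 2\kappa l_3+q\eps=0.
\end{equation}

If $\eps=0$ on an open set, then $l_3=0$ and $j=(\kappa,t,0)$ there. The first
component of~\eqref{j} reads $\kappa^2-t^2-t_{,3}=4k$, so $k=0$
by~\eqref{str}. Then $\curl f=0$ by~\eqref{bianchi}, contradicting
$\kappa\neq0$.

So we may assume that $\eps\neq0$. Put $h=D\eps/\eps=(q,\,\eps-p,\,h_3)$. Since
$\eps$ has weight $-1$, we have $\curl h=-f$. By~\eqref{l},
$l+h=(0,\frac12\eps,l_3+h_3)$, and the third component of its curl is
\[
0=q\eps+2\kappa(l_3+h_3)=2\kappa h_3.
\]
Thus $h_3=0$, and
\[
-\phi=(\curl h)_1=p_{,3}+\kappa q-t(\eps-p)=\tfrac12\phi.
\]
This contradicts $f\neq0$.
\end{proof}

The proof of Theorem~\ref{main} is now complete. It is natural to ask whether
its conditions (1)--(4) always hold, so that $d(M)=2-\max\rank B$ without
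exception. I have neither a proof nor a counterexample. In a counterexample,
$\xi$ would have nonzero shear on a dense open set, and would be tangent there
to two mutually orthogonal foliations, given by the null planes of $T$.

\section{Axial symmetry in Lorentzian signature}\label{lor}

On a Lorentzian space, a Toda structure which is null on an open set has
$\sigma=0$ there. It is then a parallel weighted vector field, and by the work
of Dunajski, Mason and Tod~\cite{DMT} it describes a solution of the dKP
equation. The following classification counts such structures too. Its
Riemannian case is that of~\cite[Theorem 4.1]{Cal}. The proof uses Ward's
hodograph transformation~\cite{Ward} in place of the four dimensional argument
given there.

\begin{thm}\label{class}
Let $M$ be an Einstein-Weyl space of either signature, with $F$ nowhere zero
and $d(M)=2$. Near each point of a dense open set, and up to the sign of $g$,
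it has one of the following forms.
\begin{enumerate}
\item With $\eps=\pm1$, $(\rho V_\rho)_\rho+\eps\rho V_{\eta\eta}=0$ and
$Q=V_\eta^2+\eps V_\rho^2\neq0$,
\[
g=Q(d\rho^2+\eps\,d\eta^2)\pm dy^2,\qquad
\omega=\frac{2\eps V_\rho V_\eta\,d\eta+(\eps V_\rho^2-V_\eta^2)\,d\rho}{\rho Q}.
\]
\item With $h$ a function of one variable,
\[
g=dy^2+\bigl(t+h(r)\bigr)\,dr\,dt,\qquad\omega=-\frac{2\,dt}{t+h(r)}.
\]
\item With $h$ a function of one variable,
\[
g=dz^2+2\bigl(z+h(t)\bigr)\,dt\,dx,\qquad\omega=-\frac{dz}{z+h(t)}.
\]
\end{enumerate}
Conversely, these structures are Einstein-Weyl, and each has a two dimensional
space of Toda structures near any point where $F\neq0$.
\end{thm}
\begin{proof}
The Toda structures span $H$ at each point, and no plane is totally null. So
locally there is a basis $\hv_1=\hv$, $\hv_2$ with $\hv$ non-null. Let
$K=\hv_1\times\hv_2$. By~\eqref{DK}, $K$ is conformal and divergence-free, and
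$D_\hv K=\sigma_1K=D_K\hv$. Hence $K$ preserves $\hv$.

Changing the sign of the metric if necessary, take the gauge in which
$\ip{\hv,\hv}=1$. Then $K$ is a Killing field, $\omega=2\sigma_1\hv$,
and~\eqref{weighted} gives $D^g_Z\hv=-\sigma_1(Z-\ip{\hv,Z}\hv)$. It follows
that $\hv=\del_z$, $g=dz^2+e^ug_0$ and $\omega=-u_z\,dz$, where $g_0$ is a flat
metric on a surface. As in~\cite{Ward}, the Einstein-Weyl equation is
$\Delta_{g_0}u+(e^u)_{zz}=0$. Since $K$ commutes with $\del_z$ and is
orthogonal to it, $K$ is a nowhere zero conformal vector field of $g_0$.

If $K$ is null on an open set, choose coordinates with $g_0=2\,dt\,dx$ and
$K=\del_x$. Then $u_x=0$, so $e^u$ is affine in $z$. Its slope is nonzero on a
dense open set because $F\neq0$, and reparametrising $t$ gives (3).

If $K$ is non-null, choose $g_0=\eps\,dx^2\pm dy^2$ with $K=\del_y$, and put
$\rho=e^{u/2}$. The Toda equation says that there is locally a function $\eta$
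with $d\eta=\rho\rho_z\,dx-\eps\rho^{-1}\rho_x\,dz$. Then
\[
d\rho^2+\eps\,d\eta^2=W(dz^2+\eps\rho^2dx^2),\qquad
W=\rho_z^2+\eps\rho^{-2}\rho_x^2.
\]
Where $W\neq0$ we may write $x=V(\rho,\eta)$. Inverting the Jacobian gives
\[
V_\eta=\frac{\rho_z}{\rho W},\qquad V_\rho=\frac{\eps\rho_x}{\rho^2W},\qquad
Q=\frac1{\rho^2W},\qquad dz=\rho(V_\eta\,d\rho-\eps V_\rho\,d\eta).
\]
The equation for $V$ expresses the closedness of $dz$, and the equivalent pair
$(\rho^{-2}g,\,\omega+d\log\rho)$ has the form (1).

If $W=0$ on an open set, we may assume $\rho_z\neq0$, since $F\neq0$. Then
$\eps=-1$ and, reversing $x$ if necessary, $dz+\rho\,dx=G\,d\rho$ with
$G=1/\rho_z$. This relation shows that $G+x$ is a function of $\rho$, and that
$\rho^{-1/2}(dz-\rho\,dx)$ is closed, equal to $dt$ say. Along the level sets
of $\rho$ we have $dt=-2\rho^{1/2}dx=2\rho^{1/2}dG$. So $2\rho^{1/2}G=t+h$ for
a function $h$ of $\rho$, and
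\[
\rho^{-2}g=\tfrac12\rho^{-2}(t+h)\,d\rho\,dt\pm dy^2,\qquad
\omega+d\log\rho=-\frac{2\,dt}{t+h}.
\]
Setting $r=\mp1/(2\rho)$ gives (2).

These substitutions are locally reversible, so all three families come from
Toda solutions and are Einstein-Weyl. In (1) and (2) the level surfaces of $y$
are nondegenerate, and they are totally geodesic because reflections in $y$
preserve the structure. As at the end of the proof of Theorem~\ref{ward}, $f$
is normal to them. Hence $f$ is non-null and that theorem applies. In (3),
regard $\del_z$ and $\del_x$ as having weight $\frac12$.
Then~\eqref{weighted} gives
\[
D\del_z=-\frac{\iden}{2(z+h)},\qquad D\del_x=\tfrac12\,dt\otimes\del_z,
\]
so $\del_z$ and $t\,\del_z-2\del_x$ are independent Toda structures.
\end{proof}

The three families are distinct. The symmetry $K$ is null only in (3). In the
other two cases the displayed gauge is the one in which $K$ has constant
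length, and $\omega$ is non-null in (1) but null in (2). The spaces (2) were
obtained in~\cite[\S3.1]{DMT} from solutions of the dKP equation independent of
one variable.

\section{Examples}

Suppose first that $M$ is Riemannian and $\omega$ is dual to a Killing field of
$g$, as can be arranged on any compact space~\cite{Tod1}.
By~\cite[Proposition 2.6]{Cal}, $D^g_Xf=2k\,\omega\times X$.
Then~\eqref{weighted} gives
\[
B=\omega(f)\Bigl(g+\frac{2k}{|f|^2}F\Bigr)\Big|_H,\qquad
\det B=\omega(f)^2\Bigl(1+\frac{4k^2}{|f|^2}\Bigr).
\]
The rank of $B$ is never one. If $F\not\equiv0$, then $d(M)$ is $2$ or $0$
according as $\omega(f)$ does or does not vanish identically. This recovers
both Corollary 2.7 and Proposition 3.4 of~\cite{Cal}.

The hypothesis $\ip{f,f}\neq0$ in Theorem~\ref{ward} cannot be weakened to
$f\neq0$. Consider
\[
g=dr^2+2\,dt\,dx+2r^2x\,dt^2,\qquad\omega=r^2dt-dr/r.
\]
Here $D^gdt=r^2dt^2$, $D^gdr=2rx\,dt^2$ and
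$\mathit{Ric}^g=4r\,dr\,dt-2x\,dt^2$. Therefore
$\mathit{Ric}^g-\sym D^g\omega+\omega\otimes\omega=0$, and the structure is
Einstein-Weyl. Since $F=2r\,dr\wedge dt$, the field $f$ is a nonzero multiple
of $\del_x$, and $B=0$. A Toda structure would have the form
$\hv=p\,\del_x+q\,\del_r$. By~\eqref{weighted}, $D_Z\hv-\omega(\hv)Z$ lies in
$H$ for every $Z$, so it would have to vanish. Taking $Z=\del_x$ and $Z=\del_t$
gives
\[
p_x=q_x=0,\qquad p_t+\tfrac12r^2p+2rxq=0,\qquad q_t+\tfrac12r^2q+p/r=0.
\]
Hence $q=0$ and then $p=0$. So this space has $B=0$ but no Toda structure at
all. Other spaces with null Faraday curvature are given in~\cite{CD}.

Finally, I show that Theorem~\ref{generic} describes the typical Toda space.

\begin{prop}\label{dense}
Among the $5$-jets at the origin of solutions of
$u_{xx}+u_{yy}+(e^u)_{zz}=0$, those for which $f\neq0$, $B$ has rank one and
$\xi$ is generic form a dense open subset.
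\end{prop}
\begin{proof}
By the Cauchy-Kovalevskaya theorem, these jets are parametrised analytically by
a vector space, namely that of the Taylor polynomials of $u$ and $u_z$ on
$z=0$. The plane $H$ is spanned by $\chi=\del_z$ and $v=\chi\times f$, and we
may take $\xi=B(\chi,v)v-B(v,v)\chi$. The conditions in the statement say that
the six symmetric tensors $g^{-1}$, $\cL_\xi g^{-1}$, $\cL_\xi^2g^{-1}$,
$\xi\odot\del_x$, $\xi\odot\del_y$, $\xi\odot\del_z$ are independent. This is
the nonvanishing of an analytic function of the $5$-jet, so it is enough to
find one example.

Take as Cauchy data $\delta$ times those of the harmonic polynomial
$\frac12xz^2+yz-\frac16x^3$. As $\delta\to0$, the jets at the origin of $g$,
$f/\delta$ and $\xi/\delta^3$ converge to those of the Euclidean metric,
$(-1,z,0)$ and $\xi_0=(z,1,0)$. The functions $z$ and $yz-x$ are first
integrals of $\xi_0$, and with respect to their differentials
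\[
c=\begin{pmatrix}1&y\\y&1+y^2+z^2\end{pmatrix}.
\]
The Lie derivative along $\xi_0$ acts on this matrix as $\del_y$, and $c$,
$\del_yc$, $\del_y^2c$ are independent. So the conditions hold for all small
$\delta\neq0$.
\end{proof}

Near any one of these jets, therefore, the single equation $\det B=0$ picks out
exactly the Toda spaces among all Einstein-Weyl spaces.

\end{document}
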